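# A minimum norm approach to optimal regularized hypothesis testing in statistical inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local features of an indirectly observed quantity can be tested with biased linear statistics if a bound on the bias is added to the critical value. Kretschmann, Wachsmuth and Werner proved that this family contains a most powerful test, whose power exceeds the level and is never below that of the unregularized test. We give a short proof of their theorem under the same assumptions. The optimal probe is a multiple of the shortest vector in an explicit closed convex set, so no minimizing sequences or weak topologies are needed. The same vector shows that the optimal test is unique. It also yields the known guarantees for the adaptive test, with a sharp admissible data error that is twice the previous one.

## 1 Introduction

### 1.1 Setup

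Let $T:\mathcal X\to\mathcal Y$ be a bounded linear operator from a real Banach space to a real Hilbert space. We observe
$$
Y=Tu^\dagger+\sigma Z, \tag{1.1}
$$
where $u^\dagger\in\mathcal X$ is unknown, $\sigma>0$, and $Z$ is a Hilbert space process on $\mathcal Y$. Writing $g:=Tu^\dagger$, the data consist of the random variables $\langle Y,\Phi\rangle=\langle g,\Phi\rangle+\sigma\langle Z,\Phi\rangle$, one for each *probe* $\Phi\in\mathcal Y$. A functional $\varphi\in\mathcal X^*$ describes the feature of interest, $m:=\langle\varphi,u^\dagger\rangle$, and the task is to test
$$
H_0: m=0\qquad\text{vs.}\qquad H_1: m>0. \tag{1.2}
$$

### 1.2 Regularization and inference

If $T^*\Phi_0=\varphi$ is solvable, then $\langle Y,\Phi_0\rangle$ estimates $m$ without bias and gives the *unregularized* test (see, e.g., [9, 12]). For ill-posed problems, $\Phi_0$ may be very large or may not exist. Kretschmann, Wachsmuth and Werner [6] therefore admit all probes and correct the critical value for the bias. Their main result [6, Theorems 3.2 and 3.4] states that some probe maximizes the power, that this power is non-trivial, and that it is at least the power of the unregularized test. The subsequent work [7] takes the existence statement from [6].

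The difficulty is to show that a non-convex quotient attains its infimum. The proof in [6] bounds a minimizing sequence, extracts a weak limit, shows that the limit is non-zero, and combines weak lower semicontinuity with an inequality for lower limits of quotients. These steps are repeated for noisy data. A second route, in [6, Section 5], introduces a scale variable and constrains the denominator. It applies the direct method to the resulting convex problem and then verifies that the solution is non-degenerate.

We instead minimize out the scale variable and normalize the *numerator*. The denominator that remains is a Hilbert space norm, so existence reduces to the following consequence of completeness and the parallelogram law [10, Theorem 4.10].

> **(P)** Every non-empty closed convex subset of a Hilbert space contains exactly one element of smallest norm.

Several ingredients have precedents. Homogenizing a quotient goes back to Charnes and Cooper [3] and Schaible [11]. Its use for the present problem, and the elementary estimates that give a negative infimum and a positive scale, are from [6]. Minimizing a norm under a unit margin constraint is familiar from classification [2] and robust beamforming [8]. Optimal procedures for convex Gaussian models can also be built from a least favourable pair of parameters [1, 4, 5]. That approach needs a duality argument to return to the family of tests considered here, and we do not use it.

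### 1.3 Outline

Section 2 recalls the assumptions and the family of tests. The main theorem is proved in Section 3. Section 4, on which that proof does not depend, treats probes chosen from data, and Section 5 concludes. No result of [6] is used in the proofs.

## 2 Regularized tests and their level

We work under the a priori information of [6].

**Assumption 1.** There are Banach spaces $\mathcal V$ and $\mathcal V'$ with the following properties.

1. $\langle v,u\rangle\le\|v\|_{\mathcal V'}\|u\|_{\mathcal V}$ whenever $v\in\mathcal V'\cap\mathcal X^*$ and $u\in\mathcal V\cap\mathcal X$.
2. $u^\dagger\in\mathcal V\cap\mathcal X$ and $\|u^\dagger\|_{\mathcal V}\le1$.
3. $T^*$ maps $\mathcal Y$ boundedly into $\mathcal V'$.
4. $\varphi$ lies in the $\mathcal V'$-closure of $\operatorname{ran}T^*$.

Items 1 and 2, applied to $v=\pm(T^*h-s\varphi)$, give
$$
|\langle g,h\rangle-sm|\le\|T^*h-s\varphi\|_{\mathcal V'}\qquad\text{for all }h\in\mathcal Y,\ s\in\mathbb R. \tag{2.1}
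$$

Fix $\alpha\in(0,1)$ and let $q_{1-\alpha}(\Phi)$ be the $(1-\alpha)$-quantile of $\langle Z,\Phi\rangle$. The *regularized test* with probe $\Phi$ is
$$
\Psi_\Phi(Y):=\mathbf 1_{\langle Y,\Phi\rangle>c(\Phi)},\qquad c(\Phi):=\sigma q_{1-\alpha}(\Phi)+\|T^*\Phi-\varphi\|_{\mathcal V'}. \tag{2.2}
$$
If $T^*\Phi_0=\varphi$, the correction vanishes and $\Psi_{\Phi_0}$ is the unregularized test.

**Theorem 2.1** ([6, Theorem 2.3]). *Under Assumption 1, every test $\Psi_\Phi$ has level at most $\alpha$ for (1.2).*

*Proof.* If $m=0$, then $\langle g,\Phi\rangle\le\|T^*\Phi-\varphi\|_{\mathcal V'}$ by (2.1). Rejection therefore implies $\langle Z,\Phi\rangle>q_{1-\alpha}(\Phi)$. ∎

## 3 The optimal regularized test

As in [6], power is studied for Gaussian noise, and probes may be restricted to a subspace.

**Assumption 2.** $Z$ is Gaussian white noise on $\mathcal Y$. In particular, $\langle Z,\Phi\rangle\sim\mathcal N(0,\|\Phi\|_{\mathcal Y}^2)$.

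**Assumption 3.** $\mathcal W$ is a Hilbert space, embedded densely and continuously in $\mathcal Y$.

We write $\|\cdot\|$ for the norm of $\mathcal W$ and regard $g$ as the element $\langle g,\cdot\rangle_{\mathcal Y}$ of $\mathcal W^*$. For $y\in\mathcal W^*$ let
$$
J_y^{\mathcal W}(\Phi):=\frac{\|T^*\Phi-\varphi\|_{\mathcal V'}-\langle y,\Phi\rangle}{\|\Phi\|},\qquad \Phi\in\mathcal W\setminus\{0\},
$$
and $J_y^{\mathcal W}(0):=\infty$. Let $Q$ be the standard normal distribution function and $q_\alpha:=Q^{-1}(\alpha)$. Under Assumption 2, $\langle Y,\Phi\rangle\sim\mathcal N(\langle g,\Phi\rangle,\sigma^2\|\Phi\|_{\mathcal Y}^2)$ and $q_{1-\alpha}(\Phi)=-q_\alpha\|\Phi\|_{\mathcal Y}$. For $\Phi\ne0$, the power of $\Psi_\Phi$ is thus
$$
\beta(\Phi)=Q\Big(q_\alpha-\frac{J_g^{\mathcal Y}(\Phi)}{\sigma}\Big). \tag{3.1}
$$

To minimize $J_y^{\mathcal W}$, we replace the distance from $T^*h$ to the point $\varphi$ by its distance to the line $\mathbb R\varphi$. For $h\in\mathcal W$ set
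$$
b(h):=\min_{s\in\mathbb R}\|T^*h-s\varphi\|_{\mathcal V'},\qquad M_y(h):=\langle y,h\rangle-b(h).
$$
The minimum is attained because $\mathbb R\varphi$ is finite-dimensional. The distance to a subspace is a continuous seminorm and $T^*:\mathcal W\to\mathcal V'$ is bounded, so $M_y$ is continuous, concave and positively homogeneous. Taking $s=1$ shows
$$
J_y^{\mathcal W}(\Phi)\ge-\frac{M_y(\Phi)}{\|\Phi\|}\qquad\text{for all }\Phi\ne0. \tag{3.2}
$$

**Lemma 3.1.** *Let Assumptions 1 and 3 hold, let $m>0$, and suppose that $M_y$ takes a positive value. Then*
$$
K_y:=\{h\in\mathcal W: M_y(h)\ge1\}
$$
*has a unique element $e$ of smallest norm, and*
$$
M_y(e)=1,\qquad M_y(h)\le\frac{\|h\|}{\|e\|}\quad\text{for all }h\in\mathcal W. \tag{3.3}
$$
*If $M_g(e)>0$, then a positive multiple of $e$ minimizes $J_y^{\mathcal W}$, and the minimum is $-1/\|e\|$.*

*Proof.* The set $K_y$ is closed and convex, omits $0$, and contains $h/M_y(h)$ whenever $M_y(h)>0$. By (P), $e$ exists and is unique, and $\|e\|\le\|h\|/M_y(h)$ for all such $h$. This is the inequality in (3.3), which is trivial for all other $h$. Taking $h=e$ gives $M_y(e)=1$. By (3.2) and (3.3), $J_y^{\mathcal W}\ge-1/\|e\|$.

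Now let $M_g(e)>0$ and choose $s$ with $b(e)=\|T^*e-s\varphi\|_{\mathcal V'}$. By (2.1), $sm\ge M_g(e)>0$. Hence $s>0$, and
$$
J_y^{\mathcal W}(e/s)=\frac{\|T^*e-s\varphi\|_{\mathcal V'}-\langle y,e\rangle}{\|e\|}=-\frac{M_y(e)}{\|e\|}=-\frac1{\|e\|}. \qquad ∎
$$

The main theorem is the case $y=g$.

**Theorem 3.2** ([6, Theorems 3.2 and 3.4]). *Let Assumptions 1 and 3 hold and let $m>0$.*

*(i) The functional $J_g^{\mathcal W}$ has a global minimizer, and its minimum is negative.*

*(ii) Let Assumption 2 hold as well, and let $\Phi^\dagger$ be any global minimizer of $J_g^{\mathcal Y}$. Then*
$$
\beta(\Phi^\dagger)=Q\Big(q_\alpha-\frac{J_g^{\mathcal Y}(\Phi^\dagger)}{\sigma}\Big)>\alpha,
$$
*and $\beta(\Phi^\dagger)\ge\beta(\Phi)$ for all $\Phi\in\mathcal Y\setminus\{0\}$. In particular, if $T^*\Phi_0=\varphi$, then $\Psi_{\Phi^\dagger}$ is at least as powerful as the unregularized test $\Psi_{\Phi_0}$.*

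*Proof.* (i) By items 3 and 4 of Assumption 1 and the density of $\mathcal W$, there is $w\in\mathcal W$ with $\varepsilon:=\|T^*w-\varphi\|_{\mathcal V'}<m/2$. Then $b(w)\le\varepsilon$, and $\langle g,w\rangle\ge m-\varepsilon$ by (2.1), so $M_g(w)>0$. Lemma 3.1 applies with $y=g$, and its last condition holds because $M_g(e)=1$.

(ii) This follows from (3.1) and from (i) with $\mathcal W=\mathcal Y$, since $Q$ is strictly increasing. Note that $\Phi_0\neq0$ because $\varphi\ne0$. ∎

**Remark 3.3.** By (2.1), the mean of $\langle Y,h\rangle$ is at most $b(h)$ under $H_0$, and $M_g(h)$ is the margin by which the true mean exceeds this bound. For $\mathcal W=\mathcal Y$, the optimal test thus uses the statistic of least variance among those with margin at least one.

The uniqueness in (P) carries over to the test.

**Corollary 3.4.** *In Lemma 3.1, let $M_g(e)>0$. Then every minimizer $\Phi$ of $J_y^{\mathcal W}$ is a positive multiple of $e$ and satisfies $\|T^*\Phi-\varphi\|_{\mathcal V'}=b(\Phi)$. Under Assumption 2, all minimizers define the same test.*

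*Proof.* By (3.2) and (3.3),
$$
-\frac1{\|e\|}=J_y^{\mathcal W}(\Phi)\ge-\frac{M_y(\Phi)}{\|\Phi\|}\ge-\frac1{\|e\|},
$$
so both inequalities are equalities. The first gives $\|T^*\Phi-\varphi\|_{\mathcal V'}=b(\Phi)$. The second shows that $\Phi/M_y(\Phi)$ lies in $K_y$ and has norm $\|e\|$, so it equals $e$. Finally, $\Psi_\Phi$ rejects when $\langle Y,\Phi\rangle>-\sigma q_\alpha\|\Phi\|_{\mathcal Y}+b(\Phi)$, and this condition is invariant under positive scaling of $\Phi$. ∎

## 4 Adaptive testing

The optimal probe depends on the unknown $g$, which in practice has to be replaced by data $y$. Let $d:=-\min J_g^{\mathcal W}>0$ and $\delta:=\|y-g\|_{\mathcal W^*}$. For $\delta<d/2$, it is shown in [6, Theorem 4.1 and the proof of Theorem 4.4] that $J_y^{\mathcal W}$ has a negative minimum and that its minimizers satisfy $J_g^{\mathcal W}(\Phi)\le-(d-2\delta)$. Lemma 3.1 gives a stronger statement.

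**Theorem 4.1.** *Let Assumptions 1 and 3 hold, let $m>0$, and let $y\in\mathcal W^*$ with $\delta<d$. Then $J_y^{\mathcal W}$ has a global minimizer, its minimum is negative, and every minimizer $\Phi$ satisfies*
$$
J_g^{\mathcal W}(\Phi)\le-\sqrt{d^2-\delta^2}. \tag{4.1}
$$

*Proof.* Let $z\in\mathcal W$ represent $g-y$, so that $\|z\|=\delta$ and $M_g=M_y+\langle z,\cdot\rangle_{\mathcal W}$. By Theorem 3.2 and (3.2), there is a unit vector $a^\dagger$ with $M_g(a^\dagger)\ge d$. Then $M_y(a^\dagger)\ge d-\delta>0$, so $K_y$ has a shortest element $e$. Put $r:=1/\|e\|$ and $a:=re$.

The function $M_y$ is superadditive. For $h\in\mathcal W$ and $t>0$, (3.3) therefore gives
$$
r+tM_y(h)\le M_y(a+th)\le r\|a+th\|.
$$
Subtracting $r$, dividing by $t$ and letting $t\searrow0$ yields $M_y(h)\le r\langle a,h\rangle_{\mathcal W}$. Consequently,
$$
d\le M_g(a^\dagger)\le\langle ra+z,a^\dagger\rangle_{\mathcal W}\le\|ra+z\|.
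$$
Squaring and using $M_g(a)=r+\langle z,a\rangle_{\mathcal W}$, we get $d^2\le2rM_g(a)-r^2+\delta^2$, and hence
$$
M_g(a)\ge\frac{r^2+d^2-\delta^2}{2r}\ge\sqrt{d^2-\delta^2}>0.
$$
By Lemma 3.1, $J_y^{\mathcal W}$ attains the minimum $-r<0$. By Corollary 3.4, every minimizer has $J_g^{\mathcal W}(\Phi)=-M_g(a)$. ∎

**Example 4.2.** Neither the condition $\delta<d$ nor the bound (4.1) can be improved in general. Take $\mathcal X=\mathcal V=\mathcal V'=\mathbb R$, $\mathcal Y=\mathcal W=\mathbb R^2$, $Tu=(u,0)$ and $\varphi=u^\dagger=1$. Then $b=0$ and $d=1$. For $0\le\delta\le1$, the point $y=(1-\delta^2,\ \delta\sqrt{1-\delta^2})$ has distance $\delta$ from $g=(1,0)$. If $\delta<1$, then $a=y/\|y\|$ and $M_g(a)=\sqrt{1-\delta^2}$, so (4.1) is an equality. If $\delta=1$, then $y=0$ and $J_y^{\mathcal W}\ge0$.

To insert random data, we need a space on which the noise is bounded.

**Assumption 4.** $\mathcal Z$ is a Hilbert space, embedded densely and continuously in $\mathcal Y$ with embedding norm $C_{\mathcal Z}$, and $Z\in\mathcal Z^*$ almost surely.

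The adaptive test $\Psi^*$ of [6] uses two independent samples $Y_i=g+\sigma Z_i$, $i=1,2$, from (1.1). If $J_{Y_1}^{\mathcal Z}$ has a global minimizer $\Phi$, then $\Psi^*:=\Psi_\Phi(Y_2)$, and otherwise $\Psi^*:=0$. As is needed for $\Psi^*$ to be a test, this choice is understood to be measurable in $Y_1$.

**Theorem 4.3.** *Under Assumptions 1, 2 and 4, the test $\Psi^*$ has level at most $\alpha$. If $m>0$ and $d:=-\min J_g^{\mathcal Z}$, then its power is at least*
$$
\sup_{0\le\tau\le d}\ Q\Big(q_\alpha+\frac{\tau}{\sigma C_{\mathcal Z}}\Big)\ \mathbb P\Big[\sigma\|Z_1\|_{\mathcal Z^*}<\sqrt{d^2-\tau^2}\Big]. \tag{4.2}
$$
*In particular, the power tends to $1$ as $\sigma\to0$.*

*Proof.* Conditionally on $Y_1$, the probe is fixed, so the level follows from Theorem 2.1. On the event in (4.2), Theorem 4.1 with $\mathcal W=\mathcal Z$ and $y=Y_1$ shows that $\Phi$ exists and that $J_g^{\mathcal Z}(\Phi)\le-\tau$. Thus
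$$
J_g^{\mathcal Y}(\Phi)=J_g^{\mathcal Z}(\Phi)\,\frac{\|\Phi\|_{\mathcal Z}}{\|\Phi\|_{\mathcal Y}}\le-\frac{\tau}{C_{\mathcal Z}}.
$$
By (3.1), the conditional power on this event is at least the first factor in (4.2), which proves the bound. For $\tau=d/2$, both factors tend to $1$ as $\sigma\to0$. ∎

**Remark 4.4.** The bound in [6, Theorem 4.4] is (4.2) with $(d-\tau)/2$ in place of $\sqrt{d^2-\tau^2}$, and values $\tau>d$ contribute nothing to it. It therefore follows from Theorem 4.3.

## 5 Conclusion and outlook

The optimal regularized test is determined by the shortest vector of the convex set $K_g$. This gives the main theorem of [6] from the single fact (P), together with uniqueness of the test. The same construction applies to $K_y$ for every $y$ at distance less than $d$ from $g$.

The construction can also be written as the convex program of minimizing $\|e\|^2$ over $(e,s)\in\mathcal W\times\mathbb R$ subject to $\|T^*e-s\varphi\|_{\mathcal V'}+1\le\langle y,e\rangle$, with probe $e/s$. It would be of interest to compare this numerically with the program solved in [6].
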